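\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\DD{{\mathbf D}}
\def\R{{\mathbf R}}
\def\g{\mathfrak{g}}
\def\db{\bar\partial}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

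\begin{document}
\title{Two-forms and fibrations of derived equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caucci and Lombardi showed that a fibration onto a variety of general type and of maximal Albanese dimension passes to every Fourier--Mukai partner, with derived equivalent general fibers. We extend this theorem to bases that may be simply connected, including all surfaces of general type with $p_g>0$. The equivalence between the fibers is obtained by deforming the kernel along a non-torsion analytic Brauer class of the base.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the fibers of fibrations carried by derived equivalent smooth projective complex varieties. A \emph{rational fibration} $f\colon X\dashrightarrow V$ is a dominant rational map with irreducible general fiber. It is \emph{almost holomorphic} if it restricts to a proper morphism $X_U\to U$ between dense open subsets of $X$ and $V$. Its general fiber is then smooth and projective.

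We say that $V$ \emph{has enough forms} if every positive-dimensional subvariety through a very general point of $V$ has a desingularization with $h^{1,0}+h^{2,0}>0$. Varieties of maximal Albanese dimension have enough forms. So do all surfaces with $p_g>0$, and there are simply connected examples of general type in every dimension at least two (see \S\ref{examples}). Our main result is the following.

\begin{theorem}\label{main}
Let $\DD(X)\simeq\DD(Y)$, and let $f\colon X\dashrightarrow V$ be a rational fibration onto a variety of general type, with general fiber $F$. Then:
\begin{itemize}
\item[(i)] There is a rational fibration $h\colon Y\dashrightarrow V$, and both $f$ and $h$ are almost holomorphic;
\item[(ii)] If $V$ has enough forms, or if $\omega_F$ is nef, then $\DD(X_v)\simeq\DD(Y_v)$ for general $v\in V$;
\item[(iii)] If $\omega_F$ or $\omega_F^{-1}$ is big, then $X$ and $Y$ are $K$-equivalent through a birational map over $V$.
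\end{itemize}
\end{theorem}

Here $K$-equivalence means that the canonical bundles agree on a common resolution.

The closest earlier result is the main theorem of Caucci and Lombardi \cite{CL}, which is the case where $V$ has maximal Albanese dimension. (In that case the Stein factorization of $Y\to\mathrm{Alb}\,V$ represents $h$ by a morphism.) It extends work on fibrations over curves and irregular surfaces \cite{LP,Lo}, and builds on \cite{CLP,LO}. Equivalences of fibers were also obtained by Toda \cite{To1} and Lieblich--Olsson \cite{LO} for pluricanonical maps, away from their base or indeterminacy loci. These methods need one-forms on $V$ or pluricanonical forms on $X$. Theorem \ref{main} applies when there are neither, for instance to a uniruled variety fibered over a quintic surface.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, the general fibers of $f$ and $h$ are derived equivalent if $V$ is a surface with $p_g(V)>0$, and also if $\dim X\leq 3$.
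\end{corollary}

Parts (i) and (iii) follow from a short argument on supports, which combines Kawamata's method \cite{Ka2} with Campana's quotient theorem. The substance of the paper is (ii). The support argument only shows that $f$ and $h$ are \emph{compatible} with the equivalence: a \emph{general} skyscraper sheaf $\OO_y$ is sent to a complex supported in $X_{h(y)}$. It gives no control over special points of a general fiber, and in fact a compatible equivalence need not restrict to any fiber (Remark \ref{limit}). We therefore construct a new kernel. This part of the proof does not require $V$ to be of general type.

\begin{theorem}\label{second}
Let $f\colon X\dashrightarrow V$ and $h\colon Y\dashrightarrow V$ be almost holomorphic fibrations that are compatible with a derived equivalence. If $V$ has enough forms, then $\DD(X_v)\simeq\DD(Y_v)$ for general $v\in V$.
\end{theorem}

In \cite{CL} the kernel is twisted by $\Pic^0V$. We use instead the analytic Brauer classes $\exp(t\bar\sigma)$, where $\sigma$ is a holomorphic two-form on $V$. For very general $t$, twisted sheaves live only on subvarieties where the form vanishes, and this constrains the support of a deformed kernel. On the other hand, the twist is trivial on the fibers. The main difficulty is to deform the kernel without deforming $Y$, and we overcome it by a Hartogs argument.

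The idea of simplifying an equivalence by moving it in a non-algebraic direction comes from the work of Huybrechts, Macr\`i and Stellari on K3 surfaces \cite{HMS}. The first-order theory is due to Toda \cite{To2}. Abuaf \cite{Ab} has recently proved, by cohomological methods, that $h^{2,0}$ is a derived invariant; we do not use this.

We do not know whether (ii) holds with no hypothesis on $V$ or $F$. Theorem \ref{step} reduces this question to bases with $h^{1,0}=h^{2,0}=0$.

\medskip
\noindent\textbf{Notation.}
We work over $\CC$. The varieties $X,Y,V$ are smooth and projective, $\DD(X)$ is the bounded derived category of coherent sheaves, and $n=\dim X=\dim Y$. The projections from $X\times Y$ are $p$ and $q$. Restrictions of complexes are derived. For an almost holomorphic fibration onto $V$, we choose $U\subset V$ affine and so small that the proper morphism $X_U\to U$ is smooth. The pullbacks to $X$ and $Y$ of a holomorphic form $\sigma$ on $V$ are holomorphic, and are denoted by $\sigma_X$ and $\sigma_Y$.

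\section{Compatible fibrations}

Fix an equivalence $\Phi\colon\DD(Y)\to\DD(X)$ with kernel $E\in\DD(X\times Y)$, and put $E_y=\Phi(\OO_y)$. We use the following standard facts \cite[Chapters 3, 5, 6]{Hu}. The set $\Supp E$ surjects onto $X$ and $Y$ with connected fibers, and its fiber over $y$ is $\Supp E_y$. The kernel of $\Phi^{-1}$ is $E^\vee\otimes q^*\omega_Y[n]$, which has the same support as $E$. Finally, $E\otimes p^*\omega_X\simeq E\otimes q^*\omega_Y$.

\begin{definition}
Two almost holomorphic fibrations $f\colon X\dashrightarrow V$ and $h\colon Y\dashrightarrow V$ are \emph{compatible} with $\Phi$ if there is a dense Zariski open set $Y^0\subset Y_U$ such that $\Supp E_y\subset X_{h(y)}$ for all $y\in Y^0$.
\end{definition}

\begin{lemma}\label{det}
Let $G$ be a bounded coherent complex, and let $\widetilde Z$ be a resolution of a projective subvariety of $\Supp G$. There is an $r>0$ such that every line bundle $L$ with $G\otimes L\simeq G$ satisfies $L^{r}|_{\widetilde Z}\simeq\OO_{\widetilde Z}$.
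\end{lemma}
\begin{proof}
The ordinary pullback to $\widetilde Z$ of some cohomology sheaf of $G$ has rank $r>0$. Take its determinant.
\end{proof}

\subsection{Quotients}\label{quot}
We recall Campana's theorem (\cite[Theorem 1.1]{Ca}, \cite[IV.4.16]{Ko}). Suppose that $X$ is covered by the members of finitely many projective families of connected closed subsets. Call two points equivalent if a connected chain of members joins them. Then there is an almost holomorphic fibration on $X$ whose very general fibers are equivalence classes.

Let $\Sigma\subset X\times Y$ be Zariski closed, with non-empty connected fibers $\Sigma_y$. Let $\Gamma\subset X\times V$ be the closed graph of an almost holomorphic fibration $f$, possibly the identity. Apply Campana's theorem to the sets $\Sigma_y$ and $\Gamma_v$. We get a smooth projective morphism $\pi_X\colon X_B\to B$ with connected fibers, where $X_B\subset X$ is open and $B$ is smooth and quasi-projective. We call it the \emph{quotient by} $(\Sigma,f)$.

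Let $R\subset X\times X$ be the closed set of pairs lying in a common member, and let $R^k$ be its $k$-fold composite. Very general points of the irreducible variety $X_B\times_BX_B$ lie in $\bigcup_kR^k$. Hence
\begin{equation}\label{Rk}
X_B\times_BX_B\subset R^k\quad\text{for some }k.
\end{equation}
The condition $R(X_b)=X_b$ is constructible in $b$. So, after shrinking $B$, every fiber $X_b$ is an equivalence class.

The set $Y_B=\{y\mid\Sigma_y\subset X_B\}$ is open. The image of $\Sigma\cap(X_B\times Y)$ in $B\times Y$ is closed, and maps properly and bijectively onto $Y_B$. By Zariski's main theorem it is the graph of a proper morphism $\pi_Y\colon Y_B\to B$, and
\begin{equation}\label{linear}
\Sigma_y\subset X_{\pi_Y(y)}\quad\text{for \emph{all} }y\in Y_B.
\end{equation}
We shrink $B$ so that $\pi_Y$ is smooth.

\subsection{Bases of general type}

\begin{lemma}\label{torsion}
For the quotient by $(\Supp E,\mathrm{id}_X)$, the fibers $X_b$ have torsion canonical bundle, and the fibers $Y_b$ are non-empty and connected.
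\end{lemma}
\begin{proof}
Let $K$ and $K'$ be the kernels of two composable equivalences, and let $L$ be ample on the middle variety. Inserting $\otimes L^m$ between them gives an equivalence with kernel $\R p_{13*}(G\otimes p_2^*L^m)$, where $G=p_{12}^*K\otimes p_{23}^*K'$. For $m\gg0$ the sheaves $\cH^j(G)\otimes p_2^*L^m$ are $p_{13}$-generated and have no higher direct images. The support of the new kernel is then $p_{13}(\Supp G)$, which is the composite of the correspondences $\Supp K$ and $\Supp K'$.

It follows that every $R^k$ is the support of the kernel of an autoequivalence $\Psi$ of $\DD(X)$. For $k$ as in \eqref{Rk} and $x\in X_b$, we get $\Supp\Psi(\OO_x)=X_b$. Since $\Psi(\OO_x)\otimes\omega_X\simeq\Psi(\OO_x)$, Lemma \ref{det} shows that $\omega_{X_b}=\omega_X|_{X_b}$ is torsion. Finally, $Y_b$ is the image of the non-empty connected set $\Supp E\cap(X_b\times Y)$.
\end{proof}

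\begin{proposition}\label{compatible}
Let $f\colon X\dashrightarrow V$ be a rational fibration with $V$ of general type. Then $f$ is almost holomorphic, and factors as $\varphi\circ\pi_X$ through the quotient of Lemma \ref{torsion}. The map $h=\varphi\circ\pi_Y$ is an almost holomorphic fibration, and $f$ and $h$ are compatible with $\Phi$.
\end{proposition}
\begin{proof}
Resolve $f$ by blow-ups with smooth centers. The total image in $V$ of a point of indeterminacy is covered by rational curves. As $V$ is not uniruled, the indeterminacy locus does not dominate $V$. So $f$ is almost holomorphic.

A subvariety through a very general point of $V$ is a point or is of general type. A variety of Kodaira dimension zero does not dominate a positive-dimensional variety of general type \cite[Theorem 3]{Ka1}. Hence $f$ contracts the general $X_b$, which gives $\varphi$. Both $\varphi$ and $\pi_Y$ are rational fibrations, so $h$ is one too, and it is almost holomorphic by the first paragraph. Compatibility follows from \eqref{linear}.
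\end{proof}

\subsection{Examples}\label{examples}
Suppose that, at a general point of $V$, no non-zero tangent vector contracts to zero with all holomorphic one-forms and two-forms. Then $V$ has enough forms.

Indeed, by countability of the Hilbert scheme, a positive-dimensional subvariety through a very general point is birational to a smooth fiber $Z$ of a fibration on a variety $V'$, with a map $V'\to V$ that is \'etale at the general point of $Z$. If all one-forms and two-forms of $V$ restrict to zero on $Z$, some two-form induces a non-zero section of $\Omega^1_Z\otimes N^\vee_{Z/V'}$. The normal bundle is trivial, so $h^{1,0}(Z)>0$.

The criterion applies to:
\begin{itemize}
\item varieties of maximal Albanese dimension;
\item varieties with a generically non-degenerate two-form, in particular surfaces with $p_g>0$;
\item products and generically finite covers of the above;
\item general complete intersections of very ample divisors, of dimension at least two, in a product of surfaces with $p_g>0$.
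\end{itemize}
With quintic surfaces as factors, the last examples are simply connected and of general type.

\section{Twisting a kernel by a two-form}

In this section we work in the analytic topology. For $c\in H^2(M,\OO_M)$, a \emph{$c$-twisted sheaf} on $M$ is a sheaf twisted by $\exp(c_{jkl})$, where $c_{jkl}$ is a \v Cech cocycle representing $c$ (see \cite{Cal}).

Let $\eta$ be a holomorphic form on a smooth projective variety $M$. We call a Zariski closed set $Z\subset M$ \emph{null} for $\eta$ if $\eta$ vanishes on a resolution $\widetilde Z$ of its components. Then $\eta$ pulls back to zero on every smooth variety mapping into $Z$. Moreover, the maps from $H^\bullet(M,\CC)$ to $H^\bullet(Z,\CC)$ and to $H^\bullet(\widetilde Z,\CC)$ have the same kernel \cite[8.2.7]{De}. So $\bar\eta$ is $d$-exact, and therefore $\db$-exact, on a neighborhood of a null set.

\begin{definition}
Let $c_X\in H^2(X,\OO_X)$ and $c_Y\in H^2(Y,\OO_Y)$. A \emph{$(c_X,c_Y)$-twisted kernel} $\E$ consists of a finite open cover $\{T_i\}$ of $Y$, $c_X$-twisted perfect complexes $\E_i$ on $X\times T_i$, and isomorphisms $\varphi_{ij}\colon\E_j\to\E_i$ on the overlaps. We require that $\varphi_{ij}\varphi_{jk}\varphi_{ki}=\exp(\beta_{ijk})$ for a cocycle $\beta_{ijk}$ on $Y$ representing $c_Y$, and that the fibers $\E_y$ satisfy
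\begin{equation}\label{point}
\begin{gathered}
\Hom(\E_y,\E_y)=\CC,\qquad \E_y\otimes\omega_X\simeq\E_y,\\
\Ext^k(\E_y,\E_{y'})=0\quad\text{unless $y=y'$ and $0\leq k\leq n$.}
\end{gathered}
\end{equation}
\end{definition}

For example, $E$ is a $(0,0)$-twisted kernel. The support $\Sigma\subset X\times Y$ of a twisted kernel is algebraic by Chow's theorem. Its fibers $\Sigma_y$ are non-empty and connected by \eqref{point}.

\begin{theorem}\label{twist}
Let $f$ and $h$ be compatible with $\Phi$, and let $\sigma$ be a holomorphic one-form or two-form on $V$. There is a twisted kernel whose support $\Sigma$ satisfies:
\begin{itemize}
\item[(i)] $\Sigma$ is null for $p^*\sigma_X-q^*\sigma_Y$;
\item[(ii)] $\Sigma_y\subset X_{h(y)}$ for general $y\in Y$.
\end{itemize}
For a one-form, this kernel is $E$. For a two-form, it is $(t\bar\sigma_X,-t\bar\sigma_Y)$-twisted for some $t\in\CC$.
\end{theorem}

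\subsection{One-forms}
This case uses the mechanism of \cite{PS,CL}. By Rouquier's theorem \cite{Ro}, conjugation by $\Phi$ is an isomorphism of algebraic groups
\[
\Aut^0X\times\Pic^0X\simeq\Aut^0Y\times\Pic^0Y.
\]
For $L\in\Pic^0V$, let $(\psi,L')$ correspond to $(\mathrm{id},f^*L)$. For $y\in Y^0$ we have $E_y\otimes f^*L\simeq E_y$. Hence $\psi=\mathrm{id}$ and $E\otimes p^*f^*L\simeq E\otimes q^*L'$.

Let $\widetilde Z$ resolve a component of $\Supp E$. By Lemma \ref{det}, the homomorphism $\Pic^0V\to\Pic^0\widetilde Z$ given by $L\mapsto p^*f^*L\otimes q^*L'^{-1}$ has finite image, so it is zero. Differentiating and conjugating, we find a one-form $\sigma'$ on $Y$ such that $p^*\sigma_X=q^*\sigma'$ on every $\widetilde Z$. On a component dominating $Y$, compatibility gives $p^*\sigma_X=q^*\sigma_Y$. Thus $\sigma'=\sigma_Y$, which proves the theorem for one-forms.

\subsection{Supports of twisted sheaves}
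From now on $\Delta$ is a disc around $0\in\CC$ with coordinate $t$.

\begin{lemma}\label{hodge}
Let $M$ be smooth and projective, and let $c\colon\Delta\to H^2(M,\OO_M)$ be holomorphic with $c(0)=0$. For $t$ outside a countable set, the following holds. If $\nu\colon\widetilde Z\to M$ resolves a component of the support of a coherent $c(t)$-twisted sheaf, then $\nu^*c(t')=0$ for all $t'\in\Delta$.
\end{lemma}
\begin{proof}
The ordinary pullback of the sheaf has some rank $r>0$, and its determinant is an $r\nu^*c(t)$-twisted line bundle. By the exponential sequence, $\nu^*c(t)$ comes from $H^2(\widetilde Z,2\pi i\QQ)$. Let $K\subset H^2(M,\QQ)$ be the kernel of $\nu^*$. Polarizable Hodge structures are semisimple, so
\[
c(t)\in\lambda^{0,2}+K^{0,2}\quad\text{for some }\lambda\in H^2(M,2\pi i\QQ).
\]
There are countably many pairs $(\lambda,K)$. For each of them, this condition holds either on a discrete subset of $\Delta$ or on all of $\Delta$. Exclude the discrete subsets. In the remaining case, $c(0)=0$ gives $c(\Delta)\subset K^{0,2}$.
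\end{proof}

\subsection{Local deformations}
Let $\sigma$ be a two-form and put $\alpha=\bar\sigma_X$. On a fine cover $\{X_j\}$ of $X$, write $\alpha=\db\tau_j$ and $\tau_j-\tau_k=\db u_{jk}$. We represent the class of $\alpha$ by the cocycle $u_{jk}+u_{kl}+u_{lj}$. If $S$ is a complex manifold with a map $t\colon S\to\Delta$, a \emph{family over $S$} will mean a $t\alpha$-twisted perfect complex on $X\times S$.

A \emph{primitive} on an open set $N\subset X$ is a form $\tau$ with $\db\tau=\alpha|_N$. It trivializes the twist on $N$. So it turns a family $\E$ supported in $N\times S$ into an untwisted complex $\E^\tau$, and conversely. Since $U$ is Stein, we can write $\bar\sigma|_U=\db\theta_0$. Then $\tau_0=f^*\theta_0$ is a primitive on $X_U$. By compatibility there is a family $\mathcal C$ over $Y^0\times\Delta$ such that $\mathcal C^{\tau_0}$ is the pullback of $E|_{X\times Y^0}$. Our aim is to extend $\mathcal C$ over the rest of $Y$.

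We construct families from superconnections. An \emph{antiholomorphic superconnection} on a graded smooth vector bundle $W$ is an operator $A$ of total degree one on $W$-valued $(0,\bullet)$-forms satisfying the $\db$-Leibniz rule. If $A^2=0$, it is locally isomorphic to the Dolbeault complex of a bounded complex of holomorphic vector bundles (\cite{Bl}, \cite[\S5]{BSW}).

Suppose that $A_s$ is a superconnection on $X$ depending holomorphically on $s\in S$, with $A_s^2=t\alpha$. The operators $A_s+\db_S-t\tau_j$ on $X_j\times S$ have square zero, and the functions $\exp(tu_{jk})$ intertwine them. They therefore define a family $\E$ over $S$. In this description $\E^\tau$ is given by $A_s-t\tau$.

\begin{claim}\label{exist}
For every $y_0\in Y$ there are a ball $T\ni y_0$, a disc $\Delta$, and a family over $T\times\Delta$, given by superconnections, that restricts to $E|_{X\times T}$ at $t=0$.
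\end{claim}
\begin{proof}
Represent $E$ by a bounded complex of vector bundles, and let $W$ be its underlying graded bundle on $X\times\{y_0\}$. A partition of unity on $X$ identifies the graded bundles on the nearby $X\times\{y\}$ with $W$, smoothly in $x$ and holomorphically in $y$. So $E|_{X\times T}$ is given by a holomorphic family of flat superconnections $A_y$ on $W$.

Let $\g$ be the graded algebra of $(0,\bullet)$-forms with values in $\End W$, and put $D_y=[A_y,-]$. The cohomology of $(\g,D_y)$ is $\Ext^\bullet(E_y,E_y)\simeq\bigwedge^\bullet T_yY$. Hodge theory contracts $(\g,D_{y_0})$ onto its harmonic space $\mathbf H$, with inclusion $\iota$, projection $\pi$, and a homotopy $K$ that gains one derivative. For $y$ near $y_0$, put $\delta=D_y-D_{y_0}$ and
\[
K_y=(1+K\delta)^{-1}K,\qquad\iota_y=(1+K\delta)^{-1}\iota,\qquad\pi_y=\pi(1+\delta K)^{-1}.
\]
By the homological perturbation lemma these maps contract $(\g,D_y)$ onto $\mathbf H$ with a new differential. That differential is zero, because the dimension of the cohomology is constant. Thus
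\[
D_yK_y+K_yD_y=1-\iota_y\pi_y,\qquad\pi_y\iota_y=1,\qquad\pi_yD_y=0.
\]

Following Kuranishi, we solve $a=K_y(t\alpha-a^2)$ by the implicit function theorem in a Sobolev completion of $\g^1$. The solution $a(y,t)$ is holomorphic in $(y,t)$, vanishes at $t=0$, and is smooth because $K_y$ gains a derivative. Put
\[
Q=t\alpha-a^2,\qquad \Theta=(A_y+a)^2-t\alpha=D_ya-Q.
\]
Since $D_yQ=-[\Theta,a]$, we obtain
\begin{equation}\label{kur}
\Theta=-\iota_y\pi_yQ+K_y[\Theta,a].
\end{equation}

We must prove that $\Theta=0$, and by density we may fix $y\in T\cap Y^0$. Suppose that $\Theta(y,t)$ has a non-zero leading term $t^k\Theta_k$. By \eqref{kur}, $\Theta_k$ lies in the image of $\iota_y$, so it is not a coboundary.

Let $\g'$ be the algebra of forms on $X_U$ with values in $\End W$. As $\Supp E_y\subset X_U$, restriction $(\g,D_y)\to(\g',D_y)$ is a quasi-isomorphism. The element $a'=a-t\tau_0$ of $\g'$ satisfies $D_ya'+a'^2=\Theta$. Hence $[\Theta_k]\in H^2(\g')$ is the obstruction to lifting the Maurer--Cartan element $a'\bmod t^k$. But the $A_{y'}-A_y$ form a Maurer--Cartan family over the smooth germ $(Y,y)$, with bijective Kodaira--Spencer map. By the standard smoothness criterion \cite{Ma}, $\g'$ is unobstructed. So $\Theta_k$ is a coboundary, a contradiction.
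\end{proof}

\begin{claim}\label{compare}
Let $\E$ and $\E'$ be families over a neighborhood of $(y_0,0)\in Y\times\Delta$ whose restrictions to $t=0$ are isomorphic to $E$. Near $(y_0,y_0,0)$, the locus
\[
\{(y,y',t)\mid\Ext^\bullet(\E_{y,t},\E'_{y',t})\neq0\}
\]
is the graph of a holomorphic map $y'=\psi(y,t)$ with $\psi(y,0)=y$. Near $(y_0,0)$ we have $\E\simeq(\psi,t)^*\E'$ and
\begin{equation}\label{End}
\R\pr_*\R\mathcal Hom(\E,\E)\simeq\textstyle\bigoplus_k\OO^{\binom nk}[-k].
\end{equation}
\end{claim}
\begin{proof}
By Grauert's theorem, these $\Ext$ groups are computed by the fibers of a perfect complex $\cH$ on an open subset of $Y\times Y\times\Delta$. Since $\Phi$ is an equivalence, $\cH[n]$ restricts at $t=0$ to a line bundle on the diagonal. By Nakayama's lemma, $\cH[n]$ is locally the structure sheaf of a flat deformation of the diagonal. Such a deformation is the graph of a map $\psi$.

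The Koszul resolution shows that the restriction of $\cH$ to this graph is $\bigoplus_k\OO^{\binom nk}[-k]$. A generator in degree zero is a morphism $\E\to(\psi,t)^*\E'$ that is non-zero at $(y_0,0)$. It is an isomorphism there, and hence nearby. Taking $\E'=\E$, we have $\psi(y,t)=y$ and get \eqref{End}.
\end{proof}

\subsection{Normalizing the local deformations}
The maps $\psi$ could a priori glue the charts $T\times\Delta$ into a non-trivial deformation of $Y$. The next claim rules this out. Call a family over $T\times\Delta$ \emph{normalized} if it restricts to $E$ at $t=0$, and is isomorphic to $\mathcal C$ near $(y,0)$ for every $y\in T\cap Y^0$.

\begin{claim}\label{normal}
There is a normalized family near every point $(y_0,0)$.
\end{claim}
\begin{proof}
Let $\E$ be the family of Claim \ref{exist}, given by $A_s$ for $s\in S=T\times\Delta$. Shrink $S$ so that \eqref{End} holds. Then each $\E_s$ has connected support, and the groups $\Ext^1(\E_s,\E_s)$ form a vector bundle of rank $n$. The classes $[\partial A/\partial y_j]$ are a basis at $(y_0,0)$, so we may assume that they are a frame.

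Suppose that, over an open subset of $S$, all the supports lie in an open set $N$ with a primitive $\tau$. The Kodaira--Spencer map of $\E^\tau$ sends $\partial_t$ to $[\partial A/\partial t-\tau]$. So it kills $\partial_t+\zeta_\tau$ for a unique holomorphic vector field $\zeta_\tau$ tangent to $T$. The value $\zeta_\tau(s)$ does not change if we alter $\tau$ by a form that is $\db$-exact near $\Supp\E_s$.

In particular, $\zeta=\zeta_{\tau_0}$ is defined on $S^0=\{s\mid\Supp\E_s\subset X_U\}$. The complement of $S^0$ is analytic and misses $(T\cap Y^0)\times\{0\}$. After shrinking $\Delta$, it contains no slice $T\times\{t\}$. We now show that $\zeta$ extends to $S$.

By Lemma \ref{hodge} there is a countable set $C\subset\Delta$ such that $\Supp\E_s$ is null for $\sigma_X$ whenever $t(s)\notin C$. Fix such an $s$. Resolve $f$ by $\rho\colon\widetilde X\to X$ and $\tilde f\colon\widetilde X\to V$, with $\rho$ an isomorphism over $X_U$. The set $\tilde f(\rho^{-1}\Supp\E_s)$ is null for $\sigma$. Hence $\bar\sigma=\db\theta$ on some neighborhood $N_V$ of it.

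Choose a neighborhood $N$ of $\Supp\E_s$ with $\rho^{-1}N\subset\tilde f^{-1}N_V$. We have $H^k(N,\OO)=H^k(\rho^{-1}N,\OO)$ for $k=1,2$. So there is a primitive $\tau$ on $N$ such that $\rho^*\tau-\tilde f^*\theta$ is $\db$-exact. The field $\zeta_\tau$ is defined near $s$.

Let $s'\in S^0$ be close to $s$. The support of $\E_{s'}$ is compact and connected, and $U$ is affine, so it lies in a single fiber $X_v$, with $v\in U\cap N_V$. The form $\theta-\theta_0$ is $\db$-exact near $v$. Therefore $\tau-\tau_0$ is $\db$-exact near $\Supp\E_{s'}$, and $\zeta_\tau(s')=\zeta(s')$. Thus $\zeta$ extends across $s$.

The closed set across which $\zeta$ does not extend is now contained in $(S\smallsetminus S^0)\cap(T\times C)$. This is a countable union of analytic sets of codimension at least two. A closed set of zero Hausdorff measure in real codimension two is removable for holomorphic functions \cite{Sh}. Hence $\zeta$ is holomorphic on $S$.

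Pull $\E$ back by the flow of $\partial_t+\zeta$ starting from $t=0$, and shrink $S$. The Kodaira--Spencer map of $\E^{\tau_0}$ now kills $\partial_t$. Near $(y,0)$ with $y\in Y^0$, Claim \ref{compare} gives $\E\simeq(\psi,t)^*\mathcal C$, that is, $\E^{\tau_0}\simeq\psi^*E$. The Kodaira--Spencer map of $E$ is injective, so $\partial_t\psi=0$. Hence $\E\simeq\mathcal C$ near $(y,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{twist} for two-forms}
For two normalized families, the map of Claim \ref{compare} satisfies $\psi(y,t)=y$ on a non-empty open set, and hence identically. So normalized families are locally isomorphic near $t=0$. If $\E$ is normalized, then so is $\E\otimes\omega_X$, because $E\otimes p^*\omega_X\simeq E\otimes q^*\omega_Y$.

By compactness we find a finite Stein cover $\{T_i\}$ of $Y$, one disc $\Delta$, and normalized families $\E_i$ over $T_i\times\Delta$ that are locally isomorphic over each $T_{ij}\times\Delta$. Their fibers satisfy \eqref{point} for small $t$. Indeed, invariance under $\omega_X$ was just explained. The conditions on $\Ext$ groups hold near the diagonal by Claim \ref{compare}, and away from it by semicontinuity.

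By \eqref{End}, the morphisms $\E_j\to\E_i$ are the sections of a line bundle on the Stein manifold $T_{ij}\times\Delta$. This bundle is trivialized along $t=0$ by $\mathrm{id}_E$. So it is topologically trivial, and has a holomorphic generator $\varphi_{ij}$ extending $\mathrm{id}_E$. Then $\varphi_{ij}\varphi_{jk}\varphi_{ki}=\exp\beta_{ijk}(y,t)$ for a unique holomorphic cocycle vanishing at $t=0$. Its class $\beta(t)\in H^2(Y,\OO_Y)$ is holomorphic in $t$.

For each small $t$ we have built a $(t\bar\sigma_X,\beta(t))$-twisted kernel. Its cohomology sheaves are coherent sheaves on $X\times Y$ twisted by
\[
c(t)=t\,p^*\bar\sigma_X+q^*\beta(t).
\]
Fix a small $t$ outside the countable set given by Lemma \ref{hodge}, and let $\Sigma$ be the support of this kernel. Since the families are normalized, $\Sigma_y=\Supp E_y$ for $y$ in some ball in $Y^0$. As $\Sigma$ is algebraic, (ii) follows.

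By Lemma \ref{hodge}, every $c(t')$ vanishes on a resolution $\widetilde Z$ of each component of $\Sigma$. Take first a component dominating $Y$. On it $p^*\sigma_X=q^*\sigma_Y$ by (ii), and $H^2(Y,\OO_Y)\to H^2(\widetilde Z,\OO_{\widetilde Z})$ is injective. Hence $\beta(t')=-t'\bar\sigma_Y$. So $p^*\bar\sigma_X-q^*\bar\sigma_Y$ is zero in $H^2(\widetilde Z,\OO_{\widetilde Z})$ for every component, and Hodge symmetry gives (i).\qed

\section{Restricting a kernel to the fibers}

The vanishing of negative $\Ext$ groups lets one pass from set-theoretic to scheme-theoretic support, as in \cite{To1,LO}. We need the following twisted version.

\begin{proposition}\label{restrict}
Let $\E$ be a $(c_X,c_Y)$-twisted kernel with support $\Sigma$. Let $\pi_X\colon X_B\to B$ and $\pi_Y\colon Y_B\to B$ be smooth projective fibrations, defined on open subsets of $X$ and $Y$, that satisfy \eqref{linear}. Suppose that $c_X$ and $c_Y$ vanish on analytic neighborhoods of $X_b$ and $Y_b$. Then there is an equivalence $\DD(Y_b)\to\DD(X_b)$ sending each $\OO_y$ to a complex with support $\Sigma_y$.
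\end{proposition}
\begin{proof}
Let $\Omega\subset B$ be a small ball with coordinates $z_1,\dots,z_d$ centered at $b$. Over $\Omega$ we may untwist the $\E_i$. After refining the cover and rescaling the $\varphi_{ij}$, we may also assume that $\varphi_{ij}\varphi_{jk}\varphi_{ki}=1$.

By \eqref{point} and base change, $\R q_*\R\mathcal Hom(\E_i,\E_i)$ has no negative cohomology and equals $\OO$ in degree zero. So morphisms between these complexes form sheaves on $Y_\Omega$. We can therefore glue the $\E_i$, one open set at a time, by Mayer--Vietoris triangles. The result is a perfect complex $\G$ on $X_\Omega\times Y_\Omega$ with $\End(\G)=\OO(Y_\Omega)$.

The function $p^*\pi_X^*z_j$ acts on $\G$ as some $u_j\in\OO(Y_\Omega)$. The difference of these two functions vanishes on $\Supp\G$, so $u_j=\pi_Y^*z_j$ by \eqref{linear}. Let $\G_b$ be the restriction of $\G$ to $M=X_\Omega\times Y_b$. Then $\Ext^{<0}(\G_b,\G_b)=0$, $\End(\G_b)=\CC$, and each $z_j$ acts on $\G_b$ by zero.

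Put $\Lambda=\CC[z_1,\dots,z_d]$. Represent $\G_b$ by a K-injective complex $I$, and let $\mathcal A$ be the truncation of $\Hom^\bullet(I,I)$ in degrees $\leq0$. Then $\mathcal A\to\Lambda/(z)$ is a quasi-isomorphism of dg $\Lambda$-algebras. Since $\OO_M$ is flat over $\Lambda$, the map $\OO_M\otimes_\Lambda\mathcal A\to\OO_{X_b\times Y_b}$ is a quasi-isomorphism of sheaves of dg $\OO_M$-algebras. Now $I$ is a dg module over the source. By derived extension of scalars, $\G_b$ is the pushforward of a complex $P$ on $X_b\times Y_b$. It has bounded coherent cohomology, so it is algebraic by GAGA.

Let $i\colon X_b\hookrightarrow X$ be the inclusion, so that $i_*P_y$ is the untwisted $\E_y$. The normal bundle of $X_b$ is trivial. Hence the kernel of $i^*i_*$ has cohomology $\OO_{\mathrm{diag}}\otimes\bigwedge^j\CC^d$ in degree $-j$. For $Q,Q'\in\DD(X_b)$, the complex $\R\!\Hom(i_*Q,i_*Q')$ is therefore filtered with graded pieces
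\[
\R\!\Hom(Q,Q')\otimes\textstyle\bigwedge^j\CC^d[-j],\qquad0\leq j\leq d.
\]
Suppose that $\Ext^\bullet(Q,Q')$ is non-zero, with lowest degree $r$ and highest degree $r'$. Then $\Ext^\bullet(i_*Q,i_*Q')$ has lowest degree $r$ and highest degree $r'+d$, and $i_*$ is bijective in degree $r$.

By \eqref{point} it follows that $\Hom(P_y,P_y)=\CC$, and that $\Ext^k(P_y,P_{y'})=0$ unless $y=y'$ and $0\leq k\leq n-d=\dim Y_b$. Taking $Q'=P_y\otimes\omega_{X_b}$ shows also that the isomorphism $\E_y\simeq\E_y\otimes\omega_X$ comes from an isomorphism $P_y\simeq P_y\otimes\omega_{X_b}$. These are the conditions of Bondal--Orlov and Bridgeland for $P$ to define an equivalence \cite[Propositions 7.1 and 7.11]{Hu}.
\end{proof}

\begin{theorem}\label{step}
Let $f$ and $h$ be compatible with $\Phi$, and suppose that $h^{1,0}(V)+h^{2,0}(V)>0$. There is a rational fibration $g\colon V\dashrightarrow B$ with $\dim B>0$ such that:
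\begin{itemize}
\item[(i)] $g\circ f$ and $g\circ h$ are almost holomorphic;
\item[(ii)] For general $b\in B$ there is an equivalence $\DD(Y_b)\to\DD(X_b)$ compatible with the induced fibrations onto a smooth model $V_b$ of the fiber of $g$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose a non-zero form $\sigma$, and let $\Sigma$ be given by Theorem \ref{twist}. Take the quotient by $(\Sigma,f)$ as in \S\ref{quot}. The map $\pi_X$ contracts the general fiber of $f$, so $\pi_X=g\circ f$ for a rational fibration $g$. By Theorem \ref{twist}(ii), $Y_B$ is non-empty and $\pi_Y=g\circ h$. This proves (i).

The set $\Sigma$ is null for $p^*\sigma_X-q^*\sigma_Y$, and the graph of $f$ is null for the difference of $\sigma_X$ and $\sigma$. Consider the closed set of chains of length $k$, which surjects onto $R^k$. On a resolution of any of its components, the pullbacks of $\sigma_X$ from successive points of the chain agree. Hence $R^k$ is null for $p_1^*\sigma_X-p_2^*\sigma_X$.

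By \eqref{Rk}, $X_b$ is null for $\sigma_X$. In particular $\dim B>0$. Since $\Sigma\cap(X_b\times Y_b)$ surjects onto $Y_b$, the fiber $Y_b$ is null for $\sigma_Y$. The twisting classes therefore vanish near $X_b$ and $Y_b$, and Proposition \ref{restrict} gives the equivalence. It is compatible with the induced fibrations by Theorem \ref{twist}(ii).
\end{proof}

\section{Fibrations under derived equivalence}

\subsection{Proof of Theorem \ref{second}}
We argue by induction on $\dim V$, the case of a point being trivial. If $\dim V>0$, then Theorem \ref{step} applies. For very general $b$, the variety $V_b$ has enough forms and smaller dimension. So $\DD(X_v)\simeq\DD(Y_v)$ for general $v\in V_b$. In particular, the set of points $v$ with this property is not contained in a countable union of proper closed subsets of $V$.

Let $k\subset\CC$ be a countable algebraically closed field over which $X_U\to U$ and $Y_U\to U$ are defined. By the above, the fibers are derived equivalent at some $k$-generic point $k[U]\hookrightarrow\CC$. The kernel, its inverse, and the isomorphisms of their convolutions with the diagonals are defined over a finitely generated $k[U]$-subalgebra of $\CC$. The spectrum of this algebra dominates $U$. Specializing gives equivalences over a dense open subset of $U$.\qed

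\subsection{Proof of Theorem \ref{main} (i) and (iii)}
Part (i) is Proposition \ref{compatible}.

For (iii), the general fiber $F$ is swept out by the varieties $X_b$ of Lemma \ref{torsion}. The restriction of the big line bundle $\omega_F^{\pm1}$ to a general $X_b\subset F$ is both big and torsion. So $X_b$ is a point, and hence so is $Y_b$. Over $B$, the set $\Supp E$ is then the graph of a birational map $X\dashrightarrow Y$ over $V$.

We conclude as in \cite{Ka2}. On a resolution $Z$ of this graph, $K_{Z/X}-K_{Z/Y}$ is numerically trivial by Lemma \ref{det}. The negativity lemma, applied over $X$ and over $Y$, shows that it is zero.\qed

\subsection{Proof of Theorem \ref{main} (ii)}
If $V$ has enough forms, combine Proposition \ref{compatible} with Theorem \ref{second}. Suppose now that $\omega_F$ is nef.

\begin{claim}\label{curves}
Let $v\in V$ be very general. If an irreducible curve $C\subset X$ meets $X_v$ and is not contained in it, then $K_X\cdot C>0$.
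\end{claim}
\begin{proof}
After a birational modification of $V$, we can resolve $f$ by $\rho\colon\widetilde X\to X$ and $\tilde f\colon\widetilde X\to V$ so that every divisor whose image in $V$ has codimension at least two is $\rho$-exceptional \cite[Lemma 7.3]{Vi}. We may take $\rho$ to be an isomorphism over $X_U$. Write $K_V\sim_\QQ2\delta H+G$, with $H$ very ample, $G$ effective, and $\delta>0$ rational. Fix an ample divisor $A$ on $X$ and a rational number $\varepsilon>0$.

The twisted weak positivity theorem \cite[Theorem 1.1]{Fu} says that $\tilde f_*\OO(m(K_{\widetilde X/V}+D))$ is weakly positive if $(\widetilde X,D)$ is log canonical and $m$ is sufficiently divisible. Apply it to a general effective $D\sim_\QQ\varepsilon\rho^*A$. Since $K_X+\varepsilon A$ is ample on the general fiber, we find that a multiple of
\[
K_{\widetilde X/V}+\varepsilon\rho^*A+\delta\tilde f^*H,
\]
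plus a $\rho$-exceptional divisor, has no base point over some dense open set $U_\varepsilon\subset U$. Shrink $U_\varepsilon$ so that it misses $G$. Add $\tilde f^*G$ and push forward to $X$. We see that a multiple of $K_X+\varepsilon A-\delta\rho_*\tilde f^*H$ has no base point on $X_{U_\varepsilon}$.

Let $v$ lie in all the $U_\varepsilon$. Choosing $H$ through $v$ and not containing $f(C\cap X_U)$ gives $\rho_*\tilde f^*H\cdot C\geq1$. Hence $(K_X+\varepsilon A)\cdot C\geq\delta$ for all $\varepsilon$, and so $K_X\cdot C\geq\delta$.
\end{proof}

By Lemma \ref{det}, $K_X$ has degree zero on every curve in the connected set $\Supp E_y$. So, by Claim \ref{curves}, if $\Supp E_y$ meets a very general fiber $X_v$, it is contained in that fiber. The quotient by $(\Supp E,f)$ is therefore $f$ itself, and $\pi_Y=h$. Proposition \ref{restrict}, applied to $E$, completes the proof.\qed

\subsection{Proof of Corollary \ref{cor}}
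Curves of genus at least two and surfaces with $p_g>0$ have enough forms. In the remaining cases $\dim F\leq1$. Then either $\omega_F$ is nef, or $F=\mathbb P^1$ and the fibers are isomorphic by Theorem \ref{main}(iii).\qed

\begin{remark}\label{limit}
Let $V$ be a surface of general type with $h^{1,0}=h^{2,0}=0$. Let $f\colon X=\mathbb P(\OO_V\oplus\omega_V)\to V$, and let $S\subset X$ be the section with normal bundle $\omega_V$. Then $\omega_X|_S$ is trivial and $\Ext^\bullet(\OO_S,\OO_S)=\CC\oplus\CC[-3]$. So $\OO_S$ is spherical.

The associated twist $\Psi$ fixes $\OO_x$ for $x\notin S$, so $f$ is compatible with itself under $\Psi$. Yet $\Supp\Psi(\OO_x)=S$ for $x\in S$. Moreover $[\Psi(\OO_{X_v})]=[\OO_{X_v}]+[\OO_S]$ has non-zero first Chern class, so no deformation of this kernel restricts to the fibers. This is not a counterexample to the conclusion of Theorem \ref{main}(ii), since $X=Y$. It shows that deforming the given kernel cannot by itself remove the hypothesis there.
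\end{remark}

\end{document}
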